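\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont,label=(\roman*),leftmargin=*}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\bS}{\mathbb S}
\newcommand{\rL}{\mathrm L}
\newcommand{\rH}{\mathrm H}
\newcommand{\rC}{\mathrm C}
\newcommand{\rX}{\mathrm X}
\newcommand{\rZ}{\mathrm Z}
\newcommand{\rN}{\mathrm N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
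\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title[Compressible primitive equations with physical vacuum]{Sobolev well-posedness, stability and breakdown for the free-boundary compressible primitive equations with physical vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compressible primitive equations, free boundary, physical vacuum, well-posedness, exponential stability, finite-time breakdown}

\begin{document}
\begin{abstract}
The three-dimensional compressible primitive equations with constant viscosity and a physical vacuum free boundary are shown to be locally well-posed for every adiabatic exponent $\gamma>1$ and heights in $\rH^s$, $s>2$. No compatibility conditions are needed and no derivatives are lost. Solutions starting near an equilibrium are global and converge exponentially. Both results fail for $1<s<2$, and some smooth solutions break down in finite time. The existence proof is a contraction argument along the flow of a weighted vertical average of the velocity. The negative results come from a Burgers equation for the height, which is driven by vertical shear.
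\end{abstract}
\maketitle

\section{Introduction}

Models of the atmosphere on large scales replace the vertical momentum equation by the hydrostatic relation $\dz p=-g\varrho$, see \cite{LTW}. For a polytropic gas, $p=\varrho^\gamma$ with $\gamma>1$, this relation makes the density a multiple of $(H-z)^{1/(\gamma-1)}$. The gas therefore meets vacuum at a height $H$ which moves with the flow. The corresponding free boundary problem for the compressible primitive equations was formulated by Liu and Titi \cite{LT}.

For constant viscosity, Z\"ochling \cite{Z} recently proved local existence and uniqueness by Nash-Moser iteration. His theorem concerns $\gamma=2$ and $\rC^\infty$ data satisfying infinitely many compatibility conditions. To our knowledge it is the only earlier existence result for the full model. Theorem~\ref{thm:local} below gives well-posedness in the sense of Hadamard for every $\gamma>1$ and $H_0\in\rH^s$, $s>2$. The initial velocity needs $s-1$ horizontal derivatives of finite kinetic energy, and no vertical derivative. There are no compatibility conditions, and the theorem of \cite{Z} is recovered as a special case.

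Liu, Titi and Xin \cite{LTX} proved global existence near equilibrium, with exponential decay for $\gamma>4/3$, for a model in which the viscosity and the boundary conditions are linearized. They left the original problem for future study \cite[Remark~1]{LTX}. Theorem~\ref{thm:global} settles it for all $\gamma>1$. Two further results show the limits of the theory. By Theorem~\ref{thm:breakdown}, smooth solutions can break down in finite time, even when they depend on only one horizontal variable. By Theorem~\ref{thm:sharp}, the threshold $s=2$ cannot be lowered.

The existence proof has three ingredients. We work in the vertical coordinate of \cite{LT,LTX} and follow the horizontal flow of a weighted vertical average of the velocity. This adapts the hydrostatic Lagrangian approach of Hieber, Iida, Roy and Z\"ochling \cite{HIRZ}. Next, we test the momentum equation with the density profile and obtain a modified height which gains one derivative. A modified height, this test function and, for $\gamma=2$, the same transport velocity already appear in the linear estimates of \cite{Z}. Here the correction is made at the nonlinear level, in the manner of the effective viscous flux \cite{Hoff}. Finally, for $\gamma\geq3$ the density profile does not belong to $\rH^1$, and we prove a weighted maximal regularity estimate which makes it an admissible test function. Higher regularity follows from invariance under translations and time scaling, as in \cite{EM,Ang}.

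The negative results rest on the fact that the transport velocity of $H$ depends on $H$ itself when the flow is sheared. We combine a kinetic formulation of the height equation, in the spirit of \cite{Bre}, with a relative energy estimate \cite{Daf} whose constants do not involve the slope of the surface.

Physical vacuum problems without the hydrostatic approximation were solved locally in \cite{CS,JM,IT} for the Euler equations and in \cite{GWW} for the Navier-Stokes equations. For the incompressible primitive equations with a free surface, Li and Liang \cite{LL} obtained small global solutions with heights in $\rH^{9/2}$, also using a vertical average of the momentum equation to gain regularity. Splash singularities for viscous incompressible fluids were constructed in \cite{CCFGG,CS2} by a different mechanism. Theorem~\ref{thm:breakdown} contrasts with the theory on fixed domains. There, large solutions are global for the incompressible equations \cite{CT} and for the two-dimensional compressible equations without gravity \cite{HJMZ}.

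Sections~\ref{sec:setting} and~\ref{sec:main} contain the problem and the results. We flatten the domain in Section~\ref{sec:transformation} and treat the linear problem in Section~\ref{sec:linear}. Local well-posedness is proved in Section~\ref{sec:local}, stability in Section~\ref{sec:global}, and the two negative results in Section~\ref{sec:breakdown}.

\section{Setting of the problem}\label{sec:setting}

Let $\T=\R/\mathbb Z$ and $\Omega_H=\{(x,z)\mid x\in\T^2,\ 0<z<H(x,t)\}$. The subscript $\rH$ marks operators in $x=(x_1,x_2)$, and $(\nablaH v)_{ij}=\partial_jv_i$. For constants $g,\mu,\mu'>0$ we put $\nu=\mu+\mu'$ and
\[
\bS(G)=\mu(G+G^\top)+(\mu'-\mu)(\tr G)I_2,\quad\text{so that}\quad \bS(G):G\geq c|G+G^\top|^2 .
\]
The density $\varrho$, the pressure $p$, the horizontal velocity $v$ and the vertical velocity $w$ satisfy
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\dt\varrho+\divH(\varrho v)+\dz(\varrho w)&=0,\\
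\varrho(\dt v+v\cdot\nablaH v+w\dz v)+\nablaH p&=\divH\bS(\nablaH v)+\mu\dz^2v,\\
\dz p=-g\varrho,\qquad p&=\varrho^\gamma
\end{aligned}\right.
\end{equation}
in $\Omega_H$, with the boundary conditions
\begin{equation}\label{eq:bc}
\left\{\begin{aligned}
&p=0,\quad w=\dt H+v\cdot\nablaH H,\quad \mu\dz v=\bS(\nablaH v)\nablaH H&&\text{on }z=H,\\
&w=0,\quad \dz v=0&&\text{on }z=0.
\end{aligned}\right.
\end{equation}
This is the system of \cite{Z}. Set $\alpha=1/(\gamma-1)$. The last line of \eqref{eq:system} gives $\varrho=c_\gamma(H-z)^\alpha$. We divide $\varrho,p,\mu,\mu'$ by the constant $c_\gamma$ and keep their names. Then
\[
\varrho=(H-z)^\alpha,\qquad p=\frac{g}{\alpha+1}(H-z)^{\alpha+1},\qquad\nablaH p=g\varrho\nablaH H .
\]
The continuity equation and the boundary conditions for $w$ are equivalent to
\begin{equation}\label{eq:height}
H^\alpha\dt H+\divH\int_0^H\varrho v\dd z=0\quad\text{and}\quad
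\varrho w=-\dt\int_0^z\varrho\dd z'-\divH\int_0^z\varrho v\dd z'.
\end{equation}
Hence the unknowns are $H$ and $v$, with initial values $H_0$ and $v_0$.

\section{Main results}\label{sec:main}

We measure the velocity through
\[
V(x,y,t)=v\bigl(x,(1-y)H(x,t),t\bigr),\qquad(x,y)\in\Omega=\T^2\times(0,1),
\]
so that the vacuum boundary is $y=0$. We write $\rH^\sigma=\rH^\sigma(\T^2)$ and $\rL^2_a\rH^\sigma=\rL^2((0,1),y^a\dd y;\rH^\sigma)$, also for vector fields, and define
\[
\rX^r=\rL^2_\alpha\rH^r,\qquad \rZ^r=\{V\in\rL^2_0\rH^{r+1}\mid V_y\in\rL^2_0\rH^r\}.
\]
Thus $\rX^0$ is the space of finite kinetic energy and $\rZ^0=\rH^1(\Omega)$.

\begin{defn}\label{def:solution}
An \emph{$\rH^s$-solution} on $[0,T]$ is a pair
\[
0<H\in\rC([0,T];\rH^s),\qquad V\in\rC([0,T];\rX^{s-1})\cap\rL^2(0,T;\rZ^{s-1})
\]
which satisfies the problem in the weak form \eqref{eq:flat} below. Smooth data are \emph{compatible} if they are the initial values of a smooth pair $(H^{\rm a},V^{\rm a})$ satisfying the equations and the boundary conditions to infinite order at $t=0$.
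\end{defn}

\begin{thm}[Local well-posedness]\label{thm:local}
Let $\gamma>1$, $s>2$, $0<H_0\in\rH^s$ and $V_0\in\rX^{s-1}$.
\begin{enumerate}
\item There is a unique maximal $\rH^s$-solution, defined on $[0,T_*)$ with $0<T_*\leq\infty$. For $T<T_*$, all data in a neighborhood of $(H_0,V_0)$ have a solution on $[0,T]$, which depends continuously on the data in the spaces of Definition~\ref{def:solution}.
\item If $(H_0,V_0)\in\rH^{s'}\times\rX^{s'-1}$ with $s'>s$, then $(H,V)$ is an $\rH^{s'}$-solution on all of $[0,T_*)$.
\item If the data are smooth, then the solution is classical for $0<t<T_*$. More precisely, $H$ is smooth and $V$ is a smooth function of $(x,t)$ with values in $\rC^2([0,1])$. If $\alpha\in\N$, then $V$ is smooth on $\overline\Omega\times(0,T_*)$, and for compatible data $H$ and $V$ are smooth up to $t=0$.
\end{enumerate}
\end{thm}

Data satisfying \cite[Assumption~3.1]{Z} are compatible by Borel's lemma. The case $\gamma=2$ therefore contains \cite[Theorem~3.2]{Z}.

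\begin{thm}[Stability]\label{thm:global}
Let $\gamma>1$, $s>2$ and $\overline H>0$. Given the data, define $H_\infty$ and $v_\infty$ by
\[
H_\infty^{\alpha+1}=\int_{\T^2}H_0^{\alpha+1}\dd x,\qquad \int_{\Omega_{H_0}}\varrho_0(v_0-v_\infty)=0 .
\]
There are $\eps,c,C>0$ such that $\|H_0-\overline H\|_{\rH^s}+\|V_0-v_\infty\|_{\rX^{s-1}}\leq\eps$ implies $T_*=\infty$ and
\[
\|H(t)-H_\infty\|_{\rH^s}+\|V(t)-v_\infty\|_{\rX^{s-1}}\leq Ce^{-ct}\bigl(\|H_0-H_\infty\|_{\rH^s}+\|V_0-v_\infty\|_{\rX^{s-1}}\bigr).
\]
\end{thm}

For a scalar function $\phi$ of $z\geq0$ we set $\sfb_\phi(\zeta)=\alpha\int_0^1y^{\alpha-1}\phi((1-y)\zeta)\dd y$.

\begin{thm}[Breakdown]\label{thm:breakdown}
Let $\gamma>1$, $\phi\in\rC^\infty([0,\infty))$ and $0<\mathfrak h\in\rC^\infty(\T)$, and suppose that $\sfb_\phi\circ\mathfrak h$ is not constant. Then the solutions with data $H_0=\mathfrak h(nx_1)$ and $v_0=(\phi(z),0)$, $n\in\N$, satisfy
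\[
\limsup_{n\to\infty}\,nT_*\leq\tau_*=\frac1{\max_\T\,[-(\sfb_\phi\circ\mathfrak h)']}<\infty .
\]
\end{thm}

Here $\tau_*$ is the breaking time of $\dt H+\sfb_\phi(H)\partial_1H=0$ with datum $\mathfrak h$. For $\phi(z)=az$ one has $\sfb_\phi(\zeta)=a\zeta/(\alpha+1)$, so any $a\neq0$ and any nonconstant $\mathfrak h$ are admissible. Breakdown thus occurs arbitrarily close to equilibrium in $\rL^\infty$ and in energy. For $\gamma=2$, restarting at a positive time shows that it also occurs for compatible data.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\gamma>1$ and $1<s<2$. For every $\eps_0>0$ there are smooth data with $\|H_0-1\|_{\rH^s}+\|V_0\|_{\rX^1}\leq\eps_0$ such that
\[
T_*\leq\eps_0\qquad\text{or}\qquad\sup_{0\leq t\leq\eps_0}\|H(t)-1\|_{\rL^\infty}>\tfrac12 .
\]
\end{thm}

\begin{rem}
Since $\rH^s\hookrightarrow\rL^\infty$ for $s>1$, Theorems~\ref{thm:local} and~\ref{thm:global} cannot be extended to $1<s<2$. We do not decide the endpoint $s=2$, nor which alternative occurs in Theorem~\ref{thm:sharp}. The proof of Theorem~\ref{thm:breakdown} is by contradiction and does not describe the singularity.
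\end{rem}

\section{Transformation to the fixed domain}\label{sec:transformation}

Let $M=H^{\alpha+1}$. We use three vertical averages,
\[
\overline V=(\alpha+1)\int_0^1y^\alpha V\dd y,\qquad b[V]=\alpha\int_0^1y^{\alpha-1}V\dd y,\qquad\langle V\rangle=\int_0^1y^{2\alpha}V\dd y .
\]
The stress, the vertical viscous flux and the vertical mass flux are expressed by
\[
\Sigma=\bS\Bigl(\nablaH V+(1-y)V_y\otimes\frac{\nablaH H}H\Bigr),\qquad
\mathcal T=\frac\mu HV_y+(1-y)\Sigma\nablaH H,
\]
\[
W[V]=-\frac1M\divH(MJ),\qquad J=\int_0^y\sigma^\alpha\bigl(V(\cdot,\sigma)-\overline V\bigr)\dd\sigma .
\]
By the chain rule, the problem becomes
\begin{equation}\label{eq:flat}
\left\{\begin{aligned}
\dt M+\divH(M\overline V)&=0,\\
y^\alpha\dt V&=\cA(H)V-y^\alpha V\cdot\nablaH V-W[V]V_y-gy^\alpha\nablaH H,
\end{aligned}\right.
\end{equation}
with $\mathcal T=0$ at $y=0,1$, where
\[
\cA(H)V=\divH(H^{-\alpha}\Sigma)+(\alpha+1)M^{-1}\Sigma\nablaH H+\partial_y(M^{-1}\mathcal T).
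\]
Throughout, $f+\partial_yF$ denotes the map $\chi\mapsto\int_0^1(f\chi-F\chi')\dd y$ on $\rC^\infty([0,1])$, \emph{without boundary terms}. Read in this way, \eqref{eq:flat} contains the boundary conditions. This is the weak form meant in Definition~\ref{def:solution}.

We fix $s>2$ and write $r=s-1$ and $\rX=\rX^r$. Since $r>1$, multiplication by elements of $\rH^r$ is bounded on $\rH^\sigma$ for $|\sigma|\leq r$. We also fix $\beta\in(0,1)$ with $\beta>1-2\alpha$. For $a\in\{0,\beta\}$ let
\[
\rZ_a=\{V\in\rL^2_{-a}\rH^{r+1}\mid V_y\in\rL^2_{-a}\rH^r\},\qquad
\rN_a=\{f+\partial_yF\mid f\in\rL^2_{-a}\rH^{r-1},\ F\in\rL^2_{-a}\rH^r\},
\]
the latter with the quotient norm. Then $\cA(H)\in\mathcal L(\rZ_a,\rN_a)$ depends analytically on $0<H\in\rH^s$. The choice of $\beta$ means that $y^{\alpha-1}\in\rL^2(y^\beta\dd y)$. Hence
\begin{equation}\label{eq:b}
\|b[V]\|_{\rH^s}\leq C\|V\|_{\rZ_\beta},
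\end{equation}
and elements of $\rN_\beta$ can be tested with $\chi=y^\alpha$, by approximation with $(y+\eps)^\alpha$. Writing $f=f_0+\partial_y\int_0^y(f-f_0)$ with $f_0=\int_0^1f$, we also see that $\rL^1(0,1;\rH^r)\hookrightarrow\rN_\beta$.

For $0<\ell\leq1$ and Hilbert space valued $f\in\rH^1(0,1)$ we have
\begin{equation}\label{eq:1d}
\ell^{1/2}\sup|f|+\|f\|_{\rL^2}\leq C\bigl(\ell^{-\alpha/2}\|y^{\alpha/2}f\|_{\rL^2}+\ell\|f'\|_{\rL^2}\bigr).
\end{equation}
Indeed, every point is within distance $\ell$ of an interval of length $\ell/2$ on which $y\geq\ell/2$. This bounds the supremum, and splitting the integral at $y=\ell$ bounds the $\rL^2$ norm.

\begin{lem}[Convection]\label{lem:convection}
Let $\vartheta=1/(2+\alpha)$. Each of $y^\alpha V\cdot\nablaH U$, $y^\alpha b[V]\cdot\nablaH U$ and $W[V]U_y$ is bounded in $\rN_\beta$ by
\[
C\|V\|_{\rX}^\vartheta\|V\|_{\rZ_0}^{1-\vartheta}\|U\|_{\rX}^{1-\vartheta}\|U\|_{\rZ_0}^\vartheta .
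\]
\end{lem}

\begin{proof}
Choosing $\ell^{1+\alpha/2}=\|V\|_\rX/\|V\|_{\rZ_0}$ in \eqref{eq:1d} gives
\[
\|b[V]\|_{\rH^r}\leq\sup_y\|V\|_{\rH^r}\leq C\|V\|_\rX^\vartheta\|V\|_{\rZ_0}^{1-\vartheta}.
\]
Now choose $\ell$ in the same way for $U$. For $y>\ell$ we use $y^{\alpha-\beta/2}\leq\ell^{-1/2}y^{\alpha/2}$. For $y<\ell$ we use $\|y^{\alpha-\beta/2}\|_{\rL^2(0,\ell)}\leq C\ell^\alpha$ and $\sup_y\|U\|_{\rH^r}\leq C\ell^{-(1+\alpha)/2}\|U\|_\rX$. This yields
\[
\|y^\alpha\nablaH U\|_{\rL^2_{-\beta}\rH^{r-1}}\leq C\ell^{-1/2}\|U\|_\rX=C\|U\|_\rX^{1-\vartheta}\|U\|_{\rZ_0}^\vartheta,
\]
and the first two bounds follow.

By Cauchy-Schwarz, $W=W[V]$ satisfies
\[
\|W(y)\|_{\rH^{r-1}}\leq Cy^{(1+\alpha)/2}\|V\|_\rX,\qquad
y^{-\alpha-1/2}\|W(y)\|_{\rH^r}+\|y^{-\alpha}W_y\|_{\rL^2_0\rH^r}\leq C\|V\|_{\rZ_0}.
\]
The first estimate gives $\|WU_y\|_{\rN_\beta}\leq C\|V\|_\rX\|U\|_{\rZ_0}$. Since $W$ vanishes at $y=0,1$, we also have $WU_y=\partial_y(WU)-W_yU$. The second estimate bounds $WU$ in $\rL^2_{-\beta}\rH^r$ and $W_yU$ in $\rL^1(0,1;\rH^r)$ by $C\|V\|_{\rZ_0}\|U\|_\rX$. We take the geometric mean of the two bounds with exponents $\vartheta$ and $1-\vartheta$.
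\end{proof}

The height enters this proof only through coefficients in $\rH^r$. The lemma remains valid when further such coefficients are inserted, and the constant is linear in their norms.

\section{The linear problem}\label{sec:linear}

For $0<T\leq1$ we define $\mathbb D_T$ and $\mathbb F_T$ by the norms
\[
\|V\|_{\mathbb D_T}=\|V\|_{\rL^2(0,T;\rZ_0)}+\|t^{1/3}V\|_{\rL^2(0,T;\rZ_\beta)},\qquad
\|\mathfrak f\|_{\mathbb F_T}=\|\mathfrak f\|_{\rL^2(0,T;\rN_0)}+\|t^{1/3}\mathfrak f\|_{\rL^2(0,T;\rN_\beta)},
\]
and set $\mathbb E_T=\rC([0,T];\rX)\cap\mathbb D_T$. Note that $\mathbb D_T\hookrightarrow\rL^1(0,T;\rZ_\beta)$ and $\rL^2(0,T;\rN_\beta)\hookrightarrow\mathbb F_T$, uniformly in $T$.

\begin{prop}[Weighted maximal regularity]\label{prop:linear}
Let $0<H_0\in\rH^s$ and $\cA_0=\cA(H_0)$. For $V_0\in\rX$ and $\mathfrak f\in\rL^2(0,T;\rN_0)$, the problem
\[
y^\alpha\dt V-\cA_0V=\mathfrak f,\qquad V(0)=V_0
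\]
has a unique solution in $\rC([0,T];\rX)\cap\rL^2(0,T;\rZ_0)$, bounded by the norms of the data. If $\mathfrak f\in\mathbb F_T$, then $\|V\|_{\mathbb E_T}\leq C(\|V_0\|_\rX+\|\mathfrak f\|_{\mathbb F_T})$. The constants do not depend on $T\leq1$.
\end{prop}

\begin{proof}
In Steps 1--3 we take all spaces with $r=0$, while $H_0$ remains in $\rH^s$. We write $\|\cdot\|$ for the norm of $\rL^2(\Omega)$ and $\nabla=(\nablaH,\partial_y)$.

\emph{Step 1. The energy solution.} We have $\cA_0V=\operatorname{div}(A\nabla V)-B\nabla V$, where the entries of $A$ and $B$ are polynomials in $y$ with coefficients in $\rH^{s-1}$. The tensor $A$ is real and symmetric, and its vertical block $A^{33}$ is uniformly positive definite. In physical variables,
\[
\int_\Omega A\nabla V:\nabla V=\int_{\Omega_{H_0}}H_0^{-\alpha-1}\bigl(\bS(\nablaH v):\nablaH v+\mu|\dz v|^2\bigr).
\]
Korn's inequality for the field $(v,0)$ on the Lipschitz domain $\Omega_{H_0}$ bounds this below by $c\|\nabla V\|^2-C\|V\|^2$. By \eqref{eq:1d}, it follows that $-\langle\cA_0V,V\rangle\geq c\|V\|_{\rH^1(\Omega)}^2-C\|y^{\alpha/2}V\|^2$. Lions' theorem for the triple $\rZ_0\subset\rX\subset\rZ_0^*=\rN_0$, see \cite[Chapter~IV]{Lions}, gives the first assertion. If $\mathfrak f$ is extended by zero, the solution exists on $(0,\infty)$ and grows at most exponentially.

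\emph{Step 2. A resolvent estimate.} Let $\theta=\beta/2$ and $L=|\lambda|^{1/(2+\alpha)}$. We claim that, for $\operatorname{Re}\lambda$ large, every solution $V\in\rH^1(\Omega)$ of $\lambda y^\alpha V-\cA_0V=f+\partial_yF+y^\alpha G$ satisfies
\begin{equation}\label{eq:resolvent}
\|V\|_{\rZ_\beta}\leq CS,\qquad S=\|f\|_{\rL^2_{-\beta}\rH^{-1}}+\|y^{-\theta}F\|+|\lambda|^{-1/2}L^\theta\|y^{\alpha/2}G\| .
\end{equation}
Put $\|U\|_\lambda=\|\nabla U\|+|\lambda|^{1/2}\|y^{\alpha/2}U\|$. By \eqref{eq:1d} with $\ell=1/L$,
\begin{equation}\label{eq:L}
L\|U\|+L^{1/2}\sup_y\|U\|_{\rL^2(\T^2)}\leq C\|U\|_\lambda .
\end{equation}
Step 1 therefore gives $\bigl|\lambda\|y^{\alpha/2}U\|^2+\int A\nabla U:\nabla U^*\bigr|\geq c\|U\|_\lambda^2$ for $\operatorname{Re}\lambda$ large, where $U^*$ is the complex conjugate.

For $k\in2\pi\mathbb Z^2$, $\delta\in(0,1)$ and $K\geq1$ define
\[
\ell_k=(L+|k|)^{-1},\qquad\omega=(y+\delta)^{-\theta},\qquad\omega_k=(y+\delta+K\ell_k)^{-\theta}.
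\]
Let $\Theta$ be the horizontal Fourier multiplier with symbol $\omega_k(y)$. Set $U=\Theta V$ and $Y=\|\omega\nabla V\|<\infty$. We have
\[
|\partial_y\omega_k|\leq\omega_k/(K\ell_k),\qquad|\omega_k-\omega_l|\leq\omega\min\{1,|k-l|/L\}.
\]
The first bound and \eqref{eq:L} give $\|(\partial_y\Theta)V\|\leq CK^{-1}\|U\|_\lambda$. The Fourier coefficients of $A$ and $B$ are absolutely summable because $s-1>1$. The second bound thus controls the commutators of $\Theta$ with $A$ and $B$, and we obtain
\begin{equation}\label{eq:comm}
\|\Theta(A\nabla V)-A\nabla U\|+\|\Theta(B\nabla V)-B\nabla U\|\leq CK^{-1}\|U\|_\lambda+o_LY,
\end{equation}
where $o_L\to0$ as $L\to\infty$, uniformly in $K$ and $\delta$. Splitting at $y=1/L$ and using \eqref{eq:L}, we also find $\|y^{\alpha/2}\Theta U\|\leq C|\lambda|^{-1/2}L^\theta\|U\|_\lambda$. We now test the equation with $\Theta U$. For a fixed large $K$ and all large $L$, the preceding bounds give
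\begin{equation}\label{eq:U}
\|U\|_\lambda\leq C(o_LY+S).
\end{equation}

It remains to replace $\omega_k$ by $\omega$. On $(\ell_k,1)$ these weights are comparable. On $I_k=(0,\ell_k)$ we have $\omega_k\simeq(\ell_k+\delta)^{-\theta}$, and $\|\omega\|_{\rL^2(I_k)}\leq C\ell_k^{1/2}(\ell_k+\delta)^{-\theta}$ since $\beta<1$. Estimating a function $\varphi$ by its supremum on $I_k$, we get
\begin{equation}\label{eq:recover}
\|\omega\varphi\|_{\rL^2(0,1)}\leq C\bigl(\|\omega_k\varphi\|_{\rL^2(0,1)}+\ell_k^{1/2}\|\omega_k\varphi'\|_{\rL^1(I_k)}\bigr).
\end{equation}
We apply this to $(1+|k|)V_k$ and to $\mathcal J_k$, where the index denotes Fourier coefficients and $\mathcal J=(A\nabla V)_3+F$. The equation says that
\[
\partial_y\mathcal J=\lambda y^\alpha V-\divH(A\nabla V)_\rH+B\nabla V-f-y^\alpha G .
\]
In the last term of \eqref{eq:recover}, the contribution of $\lambda y^\alpha V$ is at most $\ell_k^{1+\alpha/2}|\lambda|\,\|y^{\alpha/2}U_k\|_{\rL^2}$, and $\ell_k^{1+\alpha/2}\leq|\lambda|^{-1/2}$. That of $y^\alpha G$ is at most $\ell_k^{1+\alpha/2-\theta}\|y^{\alpha/2}G_k\|_{\rL^2}$. For the other terms we use Cauchy-Schwarz and $(1+|k|)\ell_k\leq1$. Summing over $k$ and using \eqref{eq:comm} and \eqref{eq:U}, we obtain
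\[
\|\omega V\|+\|\omega\nablaH V\|+\|\omega\mathcal J\|\leq C(o_LY+S).
\]
Since $A^{33}$ is invertible, $Y$ obeys the same bound. We absorb $o_LY$ and let $\delta\to0$, which proves \eqref{eq:resolvent}.

\emph{Step 3. The time weight.} For large $\lambda_0$, the function $\widetilde V=t_+^{1/3}e^{-\lambda_0t}V$ belongs to $\rL^2(\R;\rZ_0)$ and satisfies
\[
y^\alpha(\dt+\lambda_0)\widetilde V-\cA_0\widetilde V=t_+^{1/3}e^{-\lambda_0t}\mathfrak f+y^\alpha G,\qquad G=\tfrac13t_+^{-2/3}e^{-\lambda_0t}V .
\]
By Step 1, $G\in\rL^{4/3}(\R;\rX)$, so its Fourier transform in time lies in $\rL^4(\R;\rX)$. For $\lambda=\lambda_0+i\tau$, the factor $|\lambda|^{-1/2}L^\theta$ lies in $\rL^4(\dd\tau)$ because $\theta/(2+\alpha)<1/4$. Now \eqref{eq:resolvent} and Plancherel's theorem bound $\widetilde V$ in $\rL^2(\R;\rZ_\beta)$. This proves the proposition for $r=0$.

\emph{Step 4. Horizontal regularity.} Let $r=s-1$ and $\Lambda=(1-\eps^2\DeltaH)^{r/2}$ with $0<\eps\leq1$. Its symbol satisfies $\Lambda(k)\leq C\Lambda(l)+C\eps^r|k-l|^r$. For $a\in\rH^r$, Young's inequality and $r>1$ give
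\[
\|\Lambda(a\varphi)\|_{\rL^2}\leq C\|a\|_{\rH^r}\bigl(\|\Lambda\varphi\|_{\rL^2}+\eps^r\|\varphi\|_{\rH^r}\bigr)\leq C\|a\|_{\rH^r}\|\Lambda\varphi\|_{\rL^2}.
\]
For trigonometric polynomials $a$ we have $\Lambda a\Lambda^{-1}\to a$ in $\mathcal L(\rL^2(\T^2))$ as $\eps\to0$. By density the same holds for all $a\in\rH^r$. Hence $\Lambda\cA_0\Lambda^{-1}-\cA_0$ tends to zero in $\mathcal L(\rZ_0,\rN_0)$ and in $\mathcal L(\rZ_\beta,\rN_\beta)$, taken with $r=0$. For small $\eps$, a Neumann series solves the equation for $\Lambda V$ uniquely in both classes.
\end{proof}

\section{Nonlinear existence and uniqueness}\label{sec:local}

\subsection{Lagrangian coordinates and the modified height}

We use the following facts for $s>2$, see \cite{IKT,BV}. The orientation preserving diffeomorphisms of $\T^2$ of class $\rH^s$ form a topological group. The map $(f,\eta)\mapsto f\circ\eta$ is jointly continuous on $\rH^\sigma$ for $0\leq\sigma\leq s$, so its operator norm is locally bounded in $\eta$. Every vector field in $\rL^1(0,T;\rH^s)$ has a flow which is continuous with values in this group.

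If $V\in\mathbb E_T$, then $b[V]\in\rL^1(0,T;\rH^s)$ by \eqref{eq:b}. Let $\eta=\mathrm{id}+\xi$ be its flow and set
\[
U=V\circ\eta,\qquad h=H\circ\eta,\qquad q=h^{-\alpha},\qquad b=b[U].
\]
The chain rule $\dt(f\circ\eta)=(\dt f+b[V]\cdot\nablaH f)\circ\eta$ holds for $f\in\rC([0,T];\rH^r)$ as soon as one of the two time derivatives is in $\rL^1(0,T;\rH^{r-1})$. This follows by mollification in $x$. We apply it to $H^{-\alpha}$ and to $\int_0^1y^\alpha V\chi\dd y$.

In this subsection and the next, \emph{all horizontal derivatives are those of the transformed frame}. That is, $\nablaH$ stands for $(I+D\xi)^{-\top}\nablaH$, and $\cA,W,\Sigma,\mathcal T,M$ are formed with these derivatives and with $(h,U)$. Then \eqref{eq:flat} is equivalent to the following system for $u=(U,q,\xi)$,
\begin{subequations}\label{eq:lag}
\begin{align}
y^\alpha\dt U&=\mathcal G(u):=\cA(h)U-y^\alpha(U-b)\cdot\nablaH U-W[U]U_y-gy^\alpha\nablaH h,\label{eq:lagU}\\
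\dt\xi&=b,\label{eq:lagxi}\\
\dt q&=\alpha\tr\Gamma,\qquad\Gamma=\frac q{\alpha+1}\nablaH\overline U-\frac1\alpha(\overline U-b)\otimes\nablaH q .\label{eq:lagq}
\end{align}
\end{subequations}
The term $\tr\Gamma$ lies only in $\rH^{s-1}$, and we have to recover one derivative. For $\xi$ small in $\rH^s$, a Neumann series shows that $1-\DeltaH$ maps $\rH^\sigma$ isomorphically onto $\rH^{\sigma-2}$ for $\sigma\in\{r,r+1\}$. Thus
\[
\cB(\xi)=\frac\alpha\nu(1-\DeltaH)^{-1}\divH
\]
depends analytically on $\xi$ in $\mathcal L(\rH^r,\rH^{r+1})$ and in $\mathcal L(\rH^{r-1},\rH^r)$. We look for $u$ in
\[
\mathbb X_T=\mathbb E_T\times\rC([0,T];\rH^s)\times\rC([0,T];\rH^s).
\]

\begin{lem}[Modified height]\label{lem:modified}
Let $u\in\mathbb X_T$, with $q>0$ and $\xi$ small, satisfy \eqref{eq:lagU} and \eqref{eq:lagxi}. Then \eqref{eq:lagq} is equivalent to
\begin{equation}\label{eq:modified}
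\dt\bigl(q+\cB(\xi)\langle U\rangle\bigr)=\mathcal R(U,q,\xi).
\end{equation}
Here $\mathcal R$ is an $\rH^s$-valued polynomial of degree two in $U\in\rZ_\beta$. Its constant, linear and quadratic parts are bounded by
\[
C,\qquad C\|U\|_{\rZ_\beta},\qquad C\|U\|_{\rZ_0}^2+C\|U\|_{\rZ_\beta}\|U\|_\rX .
\]
The corresponding multilinear maps depend analytically on $(q,\xi)$ in these norms.
\end{lem}

\begin{proof}
For almost every $t$ we have $\mathcal G(u)\in\rN_\beta$, so we may test \eqref{eq:lagU} with $y^\alpha$. Integration by parts gives $\int_0^1y^\alpha(1-y)U_y\dd y=\overline U-b$, and hence $\int_0^1y^\alpha q\Sigma\dd y=\bS(\Gamma)$. We obtain
\begin{equation}\label{eq:avg}
\dt\langle U\rangle=\divH\bS(\Gamma)+R_0\quad\text{in }\rL^1(0,T;\rH^{r-1}),
\end{equation}
where
\[
R_0=\int_0^1\Bigl[\frac{(\alpha+1)y^\alpha\Sigma\nablaH h-\alpha y^{\alpha-1}\mathcal T}M-y^{2\alpha}\bigl((U-b)\cdot\nablaH U+g\nablaH h\bigr)-y^\alpha W[U]U_y\Bigr]\dd y .
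\]
The choice of $\beta$ and the bounds in the proof of Lemma~\ref{lem:convection} give $\|R_0\|_{\rH^r}\leq C(1+\|U\|_{\rZ_\beta}+\|U\|_{\rZ_0}^2)$.

For any matrix field $\Gamma$ one has
\[
\divH\divH\bS(\Gamma)=\nu\DeltaH\tr\Gamma+2\mu\divH\mathcal K,\qquad\mathcal K_j=\sum_i(\partial_i\Gamma_{ij}-\partial_j\Gamma_{ii}).
\]
In our case $\Gamma=\nablaH\bigl(q\overline U/(\alpha+1)\bigr)+a\otimes\nablaH q$ with $a=-\overline U/(\alpha+1)-(\overline U-b)/\alpha$. All second derivatives therefore cancel in $\mathcal K$, and
\[
\mathcal K=(\divH a)\nablaH q-(\nablaH a)^\top\nablaH q,\qquad\|\mathcal K\|_{\rH^r}\leq C\|U\|_{\rZ_\beta}.
\]
These identities hold for smooth functions, since the transformed derivatives commute, and extend by density. Taking the divergence of \eqref{eq:avg} and inverting $1-\DeltaH$ yields
\[
\alpha\tr\Gamma=\alpha(1-\DeltaH)^{-1}\tr\Gamma+\cB(\xi)\bigl(R_0+2\mu\mathcal K-\dt\langle U\rangle\bigr).
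\]
Together with \eqref{eq:lagxi}, this proves the lemma with
\[
\mathcal R=\alpha(1-\DeltaH)^{-1}\tr\Gamma+\cB(\xi)(R_0+2\mu\mathcal K)+\bigl(D\cB(\xi)[b]\bigr)\langle U\rangle .\qedhere
\]
\end{proof}

\subsection{The contraction}

\begin{prop}\label{prop:contraction}
Let $(H_0,V_0)$ be as in Theorem~\ref{thm:local}, and multiply the right-hand sides of \eqref{eq:lag} by a parameter $\lambda$. There is $T>0$ such that, for $\lambda$ near $1$ and $u_0=(U_0,q_0,\xi_0)$ near $(V_0,H_0^{-\alpha},0)$ in $\rX\times\rH^s\times\rH^s$, this system has a solution $u\in\mathbb X_T$ with $u(0)=u_0$. The solution depends smoothly on $(u_0,\lambda)$.
\end{prop}

\begin{proof}
Let $\cA_0$ be the fixed operator of Proposition~\ref{prop:linear}. Let $U_*$ be the corresponding solution with datum $V_0$ and $\mathfrak f=0$, and put $u_*=(U_*,H_0^{-\alpha},0)$. For $u$ in the ball of radius $\rho$ about $u_*$ in $\mathbb X_T$, define $\mathcal M(u)=(U^+,q^+,\xi^+)$ by
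\begin{gather*}
y^\alpha\dt U^+-\cA_0U^+=\lambda\mathcal G(u)-\cA_0U,\qquad U^+(0)=U_0,\qquad
\xi^+=\xi_0+\lambda\int_0^tb[U^+],\\
q^+=q_0+\cB(\xi_0)\langle U_0\rangle-\cB(\xi^+)\langle U^+\rangle+\lambda\int_0^t\mathcal R(U^+,q,\xi^+).
\end{gather*}
By Lemma~\ref{lem:modified}, fixed points of $\mathcal M$ are exactly the solutions in the ball. Put
\[
\delta_0=\|U_*\|_{\mathbb D_T}+\sqrt T+\sup_{t\leq T}\|U_*(t)-V_0\|_\rX+\|u_0-u_*(0)\|+|\lambda-1|,\qquad\delta=\rho+\delta_0 .
\]
We assume that $\delta$ is small. The constants below are independent of $T$ and $\rho$.

We first bound the Lipschitz constant of $u\mapsto\lambda\mathcal G(u)-\cA_0U\in\mathbb F_T$. The term $(\lambda\cA(h)-\cA_0)U$ contributes $C\delta$, since both the operator and $\|U\|_{\mathbb D_T}$ are $O(\delta)$. The pressure contributes $C\sqrt T$. By Lemma~\ref{lem:convection} and H\"older's inequality in time, the convection contributes $C\delta^\vartheta$. Moreover, $\|\lambda\mathcal G(u_*)-\cA_0U_*\|_{\mathbb F_T}\leq C\delta_0$. Proposition~\ref{prop:linear} shows that $u\mapsto U^+$ has Lipschitz constant $C\delta^\vartheta$ and that $\|U^+-U_*\|_{\mathbb E_T}\leq C\delta$. In particular, $\xi^+$ is small and $q^+$ is well defined.

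By \eqref{eq:b} and Lemma~\ref{lem:modified}, the map $(U^+,q)\mapsto(q^+,\xi^+)$ has Lipschitz constant $C$ in $U^+$ and $C\delta$ in $q$. Altogether, $\mathcal M$ has Lipschitz constant $C\delta^\vartheta$, and $\|\mathcal M(u_*)-u_*\|_{\mathbb X_T}\leq C\delta_0$. We first choose $\rho$ small, and then $T$ and the neighborhood of the parameters so that $\delta_0\ll\rho$. Then $\mathcal M$ is a $\frac12$-contraction of the ball, also for all smaller $T$. It is jointly smooth in $(u,u_0,\lambda)$, so its fixed point is smooth in the parameters.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\emph{Part} (i). Proposition~\ref{prop:contraction} with $\lambda=1$ and $\xi_0=0$ gives the solution $(H,V)=(h,U)\circ\eta^{-1}$. It depends continuously on the data, by the continuity of composition and dominated convergence.

For uniqueness, let $(H,V)$ be any $\rH^s$-solution. By Lemma~\ref{lem:convection},
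\[
y^\alpha\dt V-\cA_0V=(\cA(H)-\cA_0)V+\mathfrak f\quad\text{with}\quad\mathfrak f\in\rL^2(0,T;\rN_\beta).
\]
For small $T$, the operator $\cA(H(t))-\cA_0$ is uniformly small in $\mathcal L(\rZ_0,\rN_0)$ and $\mathcal L(\rZ_\beta,\rN_\beta)$. By a Neumann series, this linear equation for $V$ is uniquely solvable in both classes of Proposition~\ref{prop:linear}. Hence $V\in\mathbb E_T$. The associated $u$ solves \eqref{eq:lag} and lies in the ball of Proposition~\ref{prop:contraction} for small $T$, so it is the fixed point. Restarting gives uniqueness on any interval and defines $T_*$.

The existence time in Proposition~\ref{prop:contraction} is locally uniform in the data. Every $[0,T]\subset[0,T_*)$ is therefore covered by finitely many local intervals, and (i) follows.

\emph{Part} (ii). By iteration it suffices to treat $s'=s+\sigma$ with $0<\sigma<1$, on one local interval. Let $\tau_a$ be the translation by $a\in\R^2$. System \eqref{eq:lag} is translation invariant, so uniqueness and Proposition~\ref{prop:contraction} give
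\[
\|\tau_au-u\|_{\mathbb X_T}\leq C\|\tau_au_0-u_0\|_{\rX\times\rH^s\times\rH^s}\quad\text{for small }|a| .
\]
The square of the right-hand side is integrable against $|a|^{-2-2\sigma}\dd a$. Hence $u$ has $\sigma$ additional horizontal derivatives. Continuity in time follows by dominated convergence. Composing with $\eta^{-1}$ proves (ii).

\emph{Part} (iii). By (ii), $s$ may be taken arbitrarily large. On a local interval, the solution with parameter $\lambda\leq1$ is $u(\lambda t)$ by uniqueness. Differentiating in $\lambda$ gives
\begin{equation}\label{eq:time}
t^j\dt^ju\in\mathbb X_T\quad\text{for all }j\geq0 .
\end{equation}
Every positive time is interior to a local interval. So for $t>0$ the height is smooth, and $V$ is smooth in $(x,t)$ with values in $\rH^1(0,1)$. The momentum equation reads
\[
\partial_y\mathcal T=My^\alpha(\dt V+V\cdot\nablaH V+g\nablaH H)+MW[V]V_y-\divH(H\Sigma),
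\]
and $V_y$ is recovered from $\mathcal T$ and $\nablaH V$ by inverting a smooth positive definite matrix. This improves the space of values from $\rH^1(0,1)$ to $\rH^2(0,1)$, and then to $\rC^2([0,1])$. If $\alpha\in\N$, the argument can be repeated indefinitely.

Finally, let the data be compatible, and let $u^{\rm a}$ be the Lagrangian form of $(H^{\rm a},V^{\rm a})$. It satisfies \eqref{eq:lag} up to errors vanishing to infinite order at $t=0$. By the proof of Lemma~\ref{lem:modified}, the same holds for \eqref{eq:modified}. Thus $\|\mathcal M(u^{\rm a})-u^{\rm a}\|_{\mathbb X_t}=O(t^N)$ for every $N$. Since $u^{\rm a}$ lies in the ball for small $t$, the contraction gives $\|u-u^{\rm a}\|_{\mathbb X_t}=O(t^N)$. We interpolate this bound with \eqref{eq:time} on the intervals $(t/2,t)$. It follows that all time derivatives of $u-u^{\rm a}$ tend to zero in $\rZ_0\times\rH^s\times\rH^s$ as $t\to0$. As $s$ is arbitrary, the preceding argument applies up to $t=0$.\qed

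\section{Global existence near equilibrium}\label{sec:global}

The linearization of \eqref{eq:lag} at the rest state of height $H_\infty$, written in terms of the height perturbation $h$, is
\begin{equation}\label{eq:linearized}
\left\{\begin{aligned}
\dt h+H_\infty\divH\int_0^1y^\alpha U\dd y&=0,\\
y^\alpha(\dt U+g\nablaH h)&=H_\infty^{-\alpha}\bigl(\divH\bS(\nablaH U)+\mu H_\infty^{-2}\partial_yU_y\bigr).
\end{aligned}\right.
\end{equation}
In this section $\|(h,U)\|=\|h\|_{\rH^s}+\|U\|_\rX$.

\begin{lem}\label{lem:decay}
Locally uniformly in $H_\infty>0$, solutions of \eqref{eq:linearized} satisfy
\[
\|(h,U)(t)\|\leq Ce^{-ct}\|(h,U)(0)\|+C\Bigl|\int_{\T^2}h(0)\Bigr|+C\Bigl|\int_\Omega y^\alpha U(0)\Bigr| .
\]
\end{lem}

\begin{proof}
For $k=0$, the quantities $h_k$ and $\overline U_k$ are constant, and $U_k-\overline U_k$ decays by Poincar\'e's inequality. For $k\neq0$, let $a_k$ be the viscous form on $\rH^1(0,1)^2$ for the $k$-th Fourier mode. Then $a_k(\Phi,\Phi)\simeq|k|^2\|\Phi\|_{\rL^2}^2+\|\Phi'\|_{\rL^2}^2$ and
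\[
\frac12\ddt\Bigl(\|y^{\alpha/2}U_k\|_{\rL^2}^2+\frac g{H_\infty}|h_k|^2\Bigr)=-a_k(U_k,U_k).
\]
Define the real function $\Phi_k$ by $a_k(\Phi,\Phi_k)=\int_0^1y^\alpha k\cdot\Phi\dd y$ for all $\Phi$. Then $\|\Phi_k\|_{\rL^2}\leq C/|k|$ and $d_k=a_k(\Phi_k,\Phi_k)\leq C$. Cauchy-Schwarz with the constant function $\Phi=k$ gives $d_k\geq c$. Testing the momentum equation with $\Phi_k$, we find that
\[
\widetilde h_k=h_k-iH_\infty\int_0^1y^\alpha U_k\cdot\Phi_k\dd y\quad\text{satisfies}\quad\dt\widetilde h_k=-gH_\infty d_kh_k .
\]
Since $|k||\widetilde h_k-h_k|\leq C\|y^{\alpha/2}U_k\|_{\rL^2}$, it follows that
\[
\ddt|k|^2|\widetilde h_k|^2\leq-c|k|^2|h_k|^2+C\|y^{\alpha/2}U_k\|_{\rL^2}^2 .
\]
We add a small multiple of this to the energy identity. The resulting functional is comparable to $\|y^{\alpha/2}U_k\|_{\rL^2}^2+|k|^2|h_k|^2$ and decays at a rate independent of $k$. It remains to multiply by $|k|^{2r}$ and sum.
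\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
By Galilean invariance we may assume $v_\infty=0$. Let $\delta=\|(H_0-H_\infty,V_0)\|$, so that $\delta+|H_\infty-\overline H|\leq C\eps$. The definitions of $H_\infty$ and $v_\infty$ imply
\[
\Bigl|\int_{\T^2}(H_0-H_\infty)\Bigr|+\Bigl|\int_\Omega y^\alpha V_0\Bigr|\leq C\delta^2 .
\]
Apply Proposition~\ref{prop:contraction} at $(\overline H,0)$. The map $u_0\mapsto u(T)$ is smooth and fixes all nearby rest states. For each $n$, its $n$-th iterate is therefore smooth near $(0,\overline H^{-\alpha},0)$ and describes the solution at time $nT$. Its derivative at the rest state of height $H_\infty$ is given by \eqref{eq:linearized}.

For $\eps$ small depending on $n$, the displacement $\xi$ stays in a fixed small ball of $\rH^s$ on $[0,nT]$. Composition with $\eta^{-1}$ is then bounded independently of $n$. Taylor's formula and Lemma~\ref{lem:decay} give
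\[
\|(H-H_\infty,V)(nT)\|\leq Ce^{-cnT}\delta+C_n\delta^2,\qquad\sup_{t\leq nT}\|(H-H_\infty,V)(t)\|\leq C_n\delta .
\]
We choose $n$ and then $\eps$ so that the first bound is at most $\delta/2$. Mass and momentum are conserved, so $H_\infty$ and $v_\infty$ are unchanged at time $nT$. We restart with $\xi_0=0$ and iterate.
\end{proof}

\section{Breakdown and sharpness}\label{sec:breakdown}

We return to physical variables. The data are smooth, so the solutions are classical for $t>0$, and the energies below are continuous at $t=0$.

\subsection{Kinetic formulation and relative energy}

For $0<z<\zeta\leq H$ let $\kappa_\zeta(z)=\alpha(\zeta-z)^{\alpha-1}$, so that $\varrho=\int_z^H\kappa_\zeta(z)\dd\zeta$. Define
\[
\sfb[v](x,\zeta)=\zeta^{-\alpha}\int_0^\zeta\kappa_\zeta v\dd z,\qquad
\sfc(x,\zeta)=\zeta^{-\alpha}\int_0^\zeta(\zeta-z)^\alpha\divH v\dd z .
\]
With $\sfb=\sfb[v]$ we have $\divH(\zeta^\alpha\sfb)=\partial_\zeta(\zeta^\alpha\sfc)$. The height equation reads $\dt H+\sfb\cdot\nablaH H+\sfc=0$ at $\zeta=H$. Consequently, for $\psi(x,\zeta,t)$ smooth in $(x,t)$ and absolutely continuous in $\zeta$,
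\begin{equation}\label{eq:kinetic}
\dt\int_0^H\zeta^\alpha\psi\dd\zeta+\divH\int_0^H\zeta^\alpha\psi\,\sfb\dd\zeta=\int_0^H\zeta^\alpha\bigl(\dt\psi+\sfb\cdot\nablaH\psi-\sfc\,\partial_\zeta\psi\bigr)\dd\zeta .
\end{equation}
We apply this to $j_z(\zeta)=1-(1-z/\zeta)_+^\alpha$, for which $\int_0^H\zeta^\alpha j_z\dd\zeta=\int_0^z\varrho\dd z'$. By \eqref{eq:height} we obtain
\[
\varrho w=\divH\Pi[v]-\Upsilon,\qquad
\Pi[v]=\int_0^H\zeta^\alpha j_z\,\sfb[v]\dd\zeta-\int_0^z\varrho v\dd z',\qquad
\Upsilon=\int_z^H\frac z\zeta\kappa_\zeta(z)\,\sfc\dd\zeta .
\]
The field $\Pi[v]$ vanishes at $z=H$, and it vanishes identically if $v$ is independent of $z$. Since $j_z(\zeta)\leq C\min\{1,z/\zeta\}$ and $|\sfc|\leq\zeta^{1/2}\|\divH v\|_{\rL^2(0,H)}$, we have
\begin{equation}\label{eq:Pi}
|\Pi[v]|\leq C\int_0^H\min\{1,z/z'\}\,\varrho|v|\dd z',\qquad|\Upsilon|\leq z^{1/2}\varrho\,\|\divH v\|_{\rL^2(0,H)} .
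\end{equation}

Let $\phi(z,t)$ be smooth, $e_1=(1,0)$ and $u=v-\phi e_1$. We set
\[
E=\frac12\int_{\Omega_H}\varrho|u|^2,\quad
P=g\int_{\T^2}\int_1^H\zeta^\alpha(\zeta-1)\dd\zeta\dd x,\quad
\cD=\int_{\Omega_H}\bS(\nablaH u):\nablaH u+\mu|\dz u|^2 .
\]
The height equation gives $\int p\divH v=-P'$. We test the momentum equation with $u$, insert the formula for $\varrho w$, and integrate $\divH\Pi$ by parts. The result is
\begin{equation}\label{eq:relative}
(E+P)'+\cD=\int_{\Omega_H}\phi_z\bigl(\Pi[v]\cdot\nablaH u_1+u_1\Upsilon\bigr)-\int_{\Omega_H}\bigl(\varrho\phi_tu_1+\mu\phi_z\dz u_1\bigr).
\end{equation}
No derivative of $H$ occurs here. Note also that $\sfb[\phi e_1]=\sfb_\phi e_1$ and
\begin{equation}\label{eq:bprime}
\partial_\zeta\sfb_\phi=\zeta^{-\alpha-1}\int_0^\zeta z\kappa_\zeta\phi_z\dd z .
\end{equation}
The next lemma expresses that the surface cannot overturn while it remains a graph.

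\begin{lem}\label{lem:graph}
Let $t_1<T_*$, $S(\zeta,t)=\int_0^t\sfb_\phi(\zeta,t')\dd t'$ and $0\leq\Psi\in\rC_c^\infty(\T^2\times(0,\infty))$. Put
\[
\psi(x,\zeta,t)=\zeta^{-\alpha}\bigl(\partial_\zeta\Psi-S_\zeta(\zeta,t_1)\partial_1\Psi\bigr)\bigl(x-S(\zeta,t)e_1,\zeta\bigr).
\]
Then
\begin{equation}\label{eq:graph}
-\int_{\T^2}\Psi(x,H_0)\bigl(1+S_\zeta(H_0,t_1)\partial_1H_0\bigr)\dd x\leq\int_0^{t_1}\!\!\int_{\Omega_H}\zeta^\alpha\bigl(|\sfb[u]||\nablaH\psi|+|\sfc||\partial_\zeta\psi|\bigr).
\end{equation}
\end{lem}

\begin{proof}
At $t=t_1$, the function $\zeta^\alpha\psi$ is the $\zeta$-derivative of $\Psi(x-S(\zeta,t_1)e_1,\zeta)$. Its integral over $\Omega_H$ is therefore nonnegative. At $t=0$, integration by parts shows that this integral is the negative of the left-hand side of \eqref{eq:graph}. Since $\dt\psi+\sfb_\phi\partial_1\psi=0$, the claim follows from \eqref{eq:kinetic}.
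\end{proof}

\subsection{Proof of Theorem~\ref{thm:breakdown}}

Suppose that $T_*>t_1=\tau/n$ for some fixed $\tau>\tau_*$ and arbitrarily large $n$. All constants below are independent of $n$. By uniqueness and symmetry, the solution does not depend on $x_2$ and has $v_2=0$. We regard $v$ and $u$ as scalars.

The data involve $\phi$ only on $[0,\max\mathfrak h]$. We modify it outside this interval so that $\phi'$ is supported in $[0,R]$, with $R>\max\mathfrak h$, and $\int_0^\infty z^j\phi'\dd z=0$ for $1\leq j\leq N$, where $N\geq\alpha$. Expanding $\kappa_\zeta$ in \eqref{eq:bprime} gives
\begin{equation}\label{eq:bdecay}
|\sfb_\phi'(\zeta)|\leq C(1+\zeta)^{-N-2}.
\end{equation}

\emph{Step 1. Bounds independent of the slope.} With integrals over $0<z<H$, let
\[
m_0=\int\varrho,\quad m=\int\varrho v,\quad\overline v=\frac m{m_0},\quad\sfe=\int\varrho v^2,\quad\sfe_0=\int\varrho(v-\overline v)^2,\quad\sfd^2=\int|\nabla v|^2 .
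\]
Conservation of mass and \eqref{eq:relative} for the zero profile give
\begin{equation}\label{eq:energy}
\sup_{t\leq t_1}\int_\T(\sfe+H^{\alpha+2})+\int_0^{t_1}\!\!\int_\T\sfd^2\leq C .
\end{equation}
We have $\dt m_0+\partial_1m=0$ and $\dt m+\partial_1(\sfe+\pi)=0$, where $\pi=\int(p-\nu\partial_1v)\dd z$. As in the usual pressure estimate \cite{PLL}, we test with the mean-free primitive $\Phi$ of $m_0-\int_\T m_0$. Since $\dt\Phi=\int_\T m-m$ and $m_0\sfe-m^2=m_0\sfe_0$, we get
\[
\ddt\int_\T m\Phi=\int_\T m_0(\sfe_0+\pi)+\Bigl(\int_\T m\Bigr)^2-\int_\T m_0\int_\T(\sfe+\pi).
\]
Here $m_0=H^{\alpha+1}/(\alpha+1)$, and Young's inequality gives $m_0\pi\geq cH^{2\alpha+3}-C\sfd^2$. By \eqref{eq:energy}, the quantities $\|\Phi\|_{\rL^\infty}$ and $\|m\|_{\rL^1}$ are bounded and $\|\pi\|_{\rL^1}\leq C(1+\|\sfd\|_{\rL^2})$. Hence
\[
\int_0^{t_1}\!\!\int_\T\bigl(H^{\alpha+1}\sfe_0+H^{2\alpha+3}\bigr)\leq C .
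\]
Since $\sfe_0\leq\sfe$ and $t_1\to0$, H\"older's inequality and \eqref{eq:energy} imply
\begin{equation}\label{eq:small}
\int_0^{t_1}\!\!\int_\T\bigl(1+H^{2\alpha}+H^\alpha\sfe_0+\sfe\bigr)\to0\quad\text{as }n\to\infty .
\end{equation}

\emph{Step 2. The shear persists.} We estimate the right-hand side of \eqref{eq:relative} in each column. Since $\Pi[v]=\Pi[v-\overline v]$, the first bound in \eqref{eq:Pi} gives $|\Pi[v]|\leq C(H^\alpha\sfe_0)^{1/2}$ for $z\leq R$. Write $u=(v-\overline v)-\phi+\overline v$. By the second bound in \eqref{eq:Pi},
\[
\int_0^H|\phi'|\bigl(|v-\overline v|+|\phi|\bigr)|\Upsilon|\dd z\leq C\sfd\bigl((H^\alpha\sfe_0)^{1/2}+H^\alpha\bigr).
\]
For the remaining part of $u$ we use \eqref{eq:bprime} and \eqref{eq:bdecay}, which give
\[
\Bigl|\overline v\int_0^H\phi'\Upsilon\dd z\Bigr|=\Bigl|\overline v\int_0^H\zeta^\alpha\sfb_\phi'\sfc\dd\zeta\Bigr|\leq C|\overline v|\,\sfd\min\{H,1\}^{\alpha+3/2}\leq C\sfd\,\sfe^{1/2}.
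\]
The last term of \eqref{eq:relative} contributes at most $C(1+\sfd)$. As $E(0)=0$, the bounds \eqref{eq:energy} and \eqref{eq:small} yield $E(t)\leq P(0)-P(t)+o(1)$, uniformly for $t\leq t_1$.

Replacing the factor $\zeta-1$ in $P$ by $\min\{\zeta,R\}-1$ gives a lower bound for $P$ which is exact at $t=0$. We may assume $R\geq1$. By \eqref{eq:kinetic}, the time derivative of this lower bound is $O(\int_\T\sfd)$. Thus $P(0)-P(t)\leq Ct_1^{1/2}$, and $\sup_{t\leq t_1}E\to0$.

\emph{Step 3. The contradiction.} In Lemma~\ref{lem:graph} we have
\[
S_\zeta(H_0,t_1)\partial_1H_0=\tau(\sfb_\phi\circ\mathfrak h)'(nx_1).
\]
Take $\Psi=\Psi_1(nx_1)\Psi_2(\zeta)$. Here $\Psi_2\in\rC_c^\infty(0,R)$ is nonnegative and equals one on the range of $\mathfrak h$. The function $\Psi_1\geq0$ is nonzero and supported where $1+\tau(\sfb_\phi\circ\mathfrak h)'<0$. The left-hand side of \eqref{eq:graph} is then a positive constant. On the right, $|\nablaH\psi|\leq Cn$ and $|\partial_\zeta\psi|\leq C$. By Fubini's theorem and Cauchy-Schwarz,
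\[
\int_0^{\min\{H,R\}}\zeta^\alpha|\sfb[u]|\dd\zeta\leq C\Bigl(\int_0^H\varrho u^2\dd z\Bigr)^{1/2}.
\]
So the right-hand side is at most $C\tau\sup E^{1/2}+Ct_1^{1/2}$, which tends to zero. This is a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Choose $\phi_0\in\rC_c^\infty(0,\frac14)$ with $\sfb_{\phi_0}'(1)\neq0$. This is possible by \eqref{eq:bprime}, because $z\kappa_1(z)$ is not constant, and $\phi_0$ may be taken as small in $\rC^1$ as we like. Choose a nonzero $0\leq\mathfrak h\in\rC_c^\infty(\R^2)$, and $\tau>0$ such that $1+\tau\sfb_{\phi_0}'(1)\partial_1\mathfrak h<0$ somewhere. Fix $0<\sigma<2-s$. For small $\eps>0$ put
\[
\delta=\eps^{1-\sigma},\qquad t_1=\tau\eps/\delta=\tau\eps^\sigma,\qquad H_0=1+\delta\mathfrak h(x/\eps),\qquad v_0=\phi_0(z)e_1 .
\]
Then $\|H_0-1\|_{\rH^s}\leq C\eps^{2-s-\sigma}$ and $\|V_0\|_{\rX^1}\leq C\|\phi_0\|_{\rC^1}$. It therefore suffices to exclude, for small $\eps$, that $T_*>t_1$ and $|H-1|\leq\frac12$ on $[0,t_1]$. Assume that both hold. Then $P\simeq\|H-1\|_{\rL^2}^2$ and $P(0)\leq C(\delta\eps)^2$.

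\emph{Step 1. The relative energy.} Fix $N>2/\sigma$ and take
\[
\phi(z,t)=\sum_{j=0}^N\frac{t^j}{j!}\bigl(\mu(1-z)^{-\alpha}\dz^2\bigr)^j\phi_0 .
\]
This function is supported in $0<z<\frac14$ and satisfies $(1-z)^\alpha\phi_t-\mu\phi_{zz}=O(t_1^N)=O(\delta\eps)$. The slab $\T^2\times(0,\frac14)$ lies in $\Omega_H$, and $\varrho\geq c$ there. Korn's inequality on $\T^2$ bounds $\nablaH u$ in $\rL^2$ of the slab by $C\cD^{1/2}$.

After integration by parts in $z$, the last integral in \eqref{eq:relative} is $O\bigl((P^{1/2}+\delta\eps)E^{1/2}\bigr)$. In the first, we split $\Pi[v]=\Pi[u]+\Pi[\phi e_1]$. On the slab, $\Pi[\phi e_1]$ differs by $O(|H-1|)$ from its value for $H=1$. That value is independent of $x$ and does not contribute. By \eqref{eq:Pi}, the first integral is thus $O\bigl((P+E)^{1/2}\cD^{1/2}\bigr)$. Hence
\[
(E+P)'+\tfrac12\cD\leq C\bigl(E+P+(\delta\eps)^2\bigr),\qquad\text{and so}\qquad E+P\leq C(\delta\eps)^2 .
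\]
Since $H_0\geq1$, the quantity $g\int_{\Omega_H}\zeta^\alpha(\zeta-1)_+$ is a lower bound for $P$ which is exact at $t=0$. By \eqref{eq:kinetic}, its derivative is $O(P^{1/2}\cD^{1/2})$. Therefore $P(0)-P(t)\leq C\delta\eps\int_0^t\cD^{1/2}$. Integrating the differential inequality once more gives
\[
\sup_{t\leq t_1}E+\int_0^{t_1}\cD\leq Ct_1(\delta\eps)^2 .
\]
We apply \eqref{eq:1d} in each column with $\ell=t_1^{1/(2+\alpha)}$ and obtain
\[
\int_0^{t_1}\!\!\int_{\T^2}\sup_z|u|^2\leq C\ell\,t_1(\delta\eps)^2 .
\]

\emph{Step 2. The contradiction.} As $\eps\to0$, we have $S_\zeta(H_0,t_1)\partial_1H_0=\tau\sfb_{\phi_0}'(1)(\partial_1\mathfrak h)(x/\eps)+o(1)$. In Lemma~\ref{lem:graph} take
\[
\Psi=\delta\,\Psi_1(x/\eps)\,\Psi_2\bigl((\zeta-1)/\delta\bigr).
\]
Here $\Psi_1,\Psi_2\geq0$ are compactly supported and $\Psi_2=1$ on the range of $\mathfrak h$. The function $\Psi_1$ is nonzero and supported where $1+\tau\sfb_{\phi_0}'(1)\partial_1\mathfrak h<0$. The left-hand side of \eqref{eq:graph} is at least $c\delta\eps^2$.

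At each time, $\psi$ is supported in a cylinder of radius $C\eps$ and height $C\delta$ near $\zeta=1$. Moreover, $|\nablaH\psi|\leq C/\eps$ and $|\partial_\zeta\psi|\leq C/\delta$. We have $|\sfb[u]|\leq\sup_z|u|$ and $|\sfc|\leq C\|\divH u\|_{\rL^2(0,H)}$. By Step 1 and Cauchy-Schwarz, the right-hand side of \eqref{eq:graph} is at most
\[
C\delta\,(t_1\eps^2)^{1/2}\,t_1^{1/2}\delta\eps\Bigl(\frac{\ell^{1/2}}\eps+\frac1\delta\Bigr)=C\tau\delta\eps^2\Bigl(\ell^{1/2}+\frac\eps\delta\Bigr)=o(\delta\eps^2).
\]
This contradicts \eqref{eq:graph} for small $\eps$.\qed

\end{document}
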